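\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On nonnegative quadratic forms on varieties of almost minimal degree: Weak extremals vs extreme rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blekherman, Smith and Velasco proved that all nonnegative quadratic forms on a real projective variety $X$ are sums of squares exactly when $\deg X=\operatorname{codim}X+1$. We determine the structure of the cone of nonnegative forms in the next case, $\deg X=\operatorname{codim}X+2$, in every dimension and for every $X$ whose real points are nonsingular. A nonzero form from which no square can be subtracted spans an extreme ray, so every nonnegative form is a sum of squares plus at most one extreme form. If $X$ is a del Pezzo variety, every nonnegative form is moreover a sum of squares minus one square. Both statements fail in degree $\operatorname{codim}X+3$.

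In Riemannian geometry this gives a five-dimensional version of Thorpe's trick: a curvature operator with nonnegative sectional curvature has at most one negative eigenvalue after a suitable $4$-form is added. In the calculus of variations it shows that non-polyconvex Milton extremals on $3\times3$ matrices are extreme rays, as conjectured by Harutyunyan and Hovsepyan. In both settings the extreme rays other than squares are given by the maximal ellipsoids that avoid certain cubic hypersurfaces.

The proofs combine projection from real zeros with an elementary argument on pencils of Lorentzian forms.
\end{abstract}

\textbf{Keywords:} Quasiconvex quadratic forms, extreme rays, sums of squares, del Pezzo varieties, sectional curvature.

\vspace{0.3cm}
\textbf{Mathematics Subject Classification:} 14P05, 14N25, 15A63, 49J45, 52A20, 53B20.

\section{Introduction}

The question treated here arose in the theory of composites, and its natural setting is real algebraic geometry. We begin by stating it in both languages.

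\textbf{From quasiconvex forms to quadratic forms on a variety.} A quadratic form $f(\xi)$ on matrices is quasiconvex if and only if $f(x\otimes y)\geq0$ for all $x,y$. It is polyconvex if and only if $f(x\otimes y)$ is a sum of squares \cite{Dac}. Terpstra \cite{Ter} showed that the two conditions agree on $2\times d$ matrices and differ on $3\times3$ matrices. Let $\mathcal C_3$ be the cone of $3\times3$ quasiconvex quadratic forms, taken modulo the $2\times2$ minors. The first explicit extreme ray of $\mathcal C_3$ that is not a square is due to Choi and Lam \cite{CL}:
\begin{equation}\label{1.1}
\xi_{11}^2+\xi_{22}^2+\xi_{33}^2+\xi_{12}^2+\xi_{23}^2+\xi_{31}^2-2(\xi_{11}\xi_{22}+\xi_{22}\xi_{33}+\xi_{33}\xi_{11}).
\end{equation}
In search of the best translation bounds for composites, Milton \cite{Mil1,Mil2} singled out the forms from which no convex form can be subtracted. They are easy to reach, since one need only subtract squares for as long as possible. Their relation to extreme rays was studied through the determinant of the acoustic tensor in \cite{HM,HH}. Harutyunyan and Hovsepyan conjectured that every non-polyconvex Milton extremal is an extreme ray of $\mathcal C_3$ \cite[Conjecture 2.7]{HH}. The problem is listed as open in \cite{HA}.

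Riemannian geometry has a parallel story. Sectional curvature is the restriction of a quadratic form on $\Lambda^2\R^d$ to decomposable bivectors. For $d=4$ it is nonnegative only if the form becomes positive semidefinite after adding a $4$-form, which is known as Thorpe's trick. Zoltek \cite{Zol} showed that this fails for $d\geq5$; see also \cite{BKM}.

To cover both situations, let $X\subset\PP^N$ be a \emph{variety}. By this we mean that $X$ is defined over $\R$, is irreducible over $\C$, lies in no hyperplane, and has a nonsingular real point. Let $S(X)\subset\R^{N+1}$ be the closure of the set of vectors representing nonsingular real points. It is Zariski dense in the cone over $X$. Let $I_2(X)$ be the space of quadratic forms vanishing on $X$, and $\R[X]_2$ the space of quadratic forms modulo $I_2(X)$. Put
\[
P(X)=\{q\in\R[X]_2\ :\ q\geq0\text{ on }S(X)\}.
\]
A \emph{zero} of $q$ is a point of $X$, represented by a vector of $S(X)$, at which $q$ vanishes.

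\begin{definition}
A nonzero form $q\in P(X)$ is called
\begin{itemize}
\item[(i)] a weak extremal, if $q-m^2\notin P(X)$ for every linear form $m\neq0$;
\item[(ii)] a strong extremal, if it spans an extreme ray of $P(X)$.
\end{itemize}
\end{definition}

With this convention squares are not weak extremals. Every strong extremal other than a square is a weak extremal, and the question is whether the converse holds.

Every variety satisfies $\deg X\geq\operatorname{codim}X+1$, and is said to have \emph{minimal degree} when equality holds. The following theorem contains Terpstra's theorem, Thorpe's trick and Hilbert's theorem on ternary quartics.

\begin{theorem}[Blekherman, Smith, Velasco \cite{BSV}]\label{th:BSV}
Every quadratic form that is nonnegative at the real points of $X$ is a sum of squares in $\R[X]_2$ if and only if $X$ has minimal degree.
\end{theorem}

The first cases in which these classical theorems fail are $3\times3$ matrices, curvature in dimension five, ternary sextics and quaternary quartics. All of them have \emph{almost minimal degree}, that is, $\deg X=\operatorname{codim}X+2$. In this degree much is known about the dual of the cone of sums of squares; see \cite{Ble} and \cite[Theorem 3.12]{BW}. Results on the extreme rays of $P(X)$ concern particular varieties. Baldi, Blekherman and Sinn \cite{BBS} treated curves of genus one. Extreme sextics and quartics were studied in \cite{BHORS}, and sextics further in \cite{KS}. Closest to our work, Coleman and Pasechnik \cite{CP}, building on Illmer and Netzer \cite{IN}, showed that a strictly positive ternary sextic or quaternary quartic is a sum of squares plus at most one extreme form. Their proof rests on the bound of ten real zeros in those two cases.

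We treat all varieties of almost minimal degree with nonsingular real points at once, and we allow arbitrarily degenerate zeros. Our method uses projections from real points. These were applied to faces of $P(X)$ in \cite{BIJV} and to lengths of sums of squares in \cite{BSSV}.

\section{Main Results}

Throughout, $n=\dim X$ and $c=N-n$. Our first theorem is the following.

\begin{theorem}\label{th:1}
Let $X$ be a variety of degree $c+2$ all of whose real points are nonsingular. Then:
\begin{itemize}
\item[1.] Every weak extremal in $P(X)$ is a strong extremal.
\item[2.] Every $q\in P(X)$ can be written as $\sigma+g$, where $\sigma$ is a sum of squares and $g$ is zero or a strong extremal.
\end{itemize}
\end{theorem}

We call $X$ a \emph{del Pezzo variety} if
\begin{equation}\label{2.1}
\deg X=c+2\quad\text{and}\quad\dim I_2(X)=\binom{c+1}{2}-1.
\end{equation}
All arithmetically Cohen--Macaulay varieties of almost minimal degree satisfy (\ref{2.1}). Besides cubic hypersurfaces and intersections of two quadrics of any dimension, the examples include the following nonsingular varieties.
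\begin{center}
\begin{tabular}{llccc}
$X$ & $P(X)$ & $c$ & $\deg X$ & $\dim I_2(X)$\\ \hline
$\mathrm{Gr}(2,5)$ & curvature operators with $\sec\geq0$ & 3 & 5 & 5\\
$\PP^2\times\PP^2$ & $\mathcal C_3$ & 4 & 6 & 9\\
$\{x\otimes y: x\cdot y=0\}$ & incompressible analogue of $\mathcal C_3$ & 4 & 6 & 9\\
$\PP^1\times\PP^1\times\PP^1$ & binary triquadratic forms & 4 & 6 & 9\\
$\nu_2(\PP^3)$ & quaternary quartics & 6 & 8 & 20\\
$\nu_3(\PP^2)$ & ternary sextics & 7 & 9 & 27
\end{tabular}
\end{center}
Denote by $\ind q$ the least number of negative eigenvalues of a quadratic form on $\R^{N+1}$ representing $q$.

\begin{theorem}\label{th:2}
Let $X$ be a del Pezzo variety all of whose real points are nonsingular. Then $\ind q\leq1$ for every $q\in P(X)$. In other words, $q+m^2$ is a sum of squares for some linear form $m$.
\end{theorem}

Next we describe the extremals. Projecting a del Pezzo variety $c-1$ times, each time from a nonsingular real point, gives a cubic hypersurface $Y\subset\PP^{n+1}$ (Lemma~\ref{lem:proj}). We call $Y$ a \emph{cubic model} of $X$. An \emph{ellipsoid} is a set $\{g<0\}$, where $g$ is a possibly degenerate quadratic form on $\R^{n+2}$ with exactly one negative eigenvalue. It is \emph{free} if it does not meet $S(Y)$.

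\begin{theorem}\label{th:3}
Let $X$ be as in Theorem~\ref{th:2}.
\begin{itemize}
\item[1.] If $\{g<0\}$ is maximal under inclusion among the free ellipsoids of a cubic model, then the pullback of $g$ to $X$ is a strong extremal and is not a square.
\item[2.] If $X$ is nonsingular with $c\leq3$, or $X=\PP^2\times\PP^2$, then every strong extremal that is not a square arises in this way.
\end{itemize}
\end{theorem}

All three theorems rest on the case of a cubic hypersurface, where singular points must be allowed.

\begin{theorem}\label{th:4}
Let the variety $X$ be a cubic hypersurface. Then every form in $P(X)$ has at most one negative eigenvalue. Every weak extremal whose zeros are all nonsingular points of $X$ is a strong extremal.
\end{theorem}

The first two rows of the table give the following consequences.

\begin{corollary}
Let $R$ be an algebraic curvature operator on $\R^5$ with $\sec_R\geq0$. Then there is $\omega\in\Lambda^4\R^5$ such that $R+\omega$ has at most one negative eigenvalue. Modulo $4$-forms, $R$ is the sum of a positive semidefinite operator and at most one extreme operator. The latter has a representative of rank at most $8$.
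\end{corollary}

\begin{corollary}
Every non-polyconvex Milton extremal is an extreme ray of $\mathcal C_3$. Modulo minors it is a sum of at most five squares minus one square. Every $f\in\mathcal C_3$ is polyconvex up to the addition of one such form.
\end{corollary}

We add some comments on these results.

\begin{remark}[Explicit cubic models]
Projecting $\PP^2\times\PP^2$ from $e_2\otimes e_1$, $e_3\otimes e_2$, $e_1\otimes e_3$ gives the cubic $\xi_{11}\xi_{22}\xi_{33}=\xi_{12}\xi_{23}\xi_{31}$. The form (\ref{1.1}) defines a maximal free ellipsoid of this cubic. Projecting $\mathrm{Gr}(2,5)$ from $e_1\wedge e_2$ and $e_3\wedge e_4$ gives the cubic
\[
p_{45}(p_{13}p_{25}-p_{15}p_{23})=p_{35}(p_{14}p_{25}-p_{15}p_{24}).
\]
\end{remark}

\begin{remark}[Linear elasticity]
Let $f\in\mathcal C_3$ depend only on the strain $e=(\xi+\xi^T)/2$. In the proof of Theorem~\ref{th:1}, the form $\sigma$ maximizes the trace over a convex set, so it can be chosen invariant under $\xi\mapsto\xi^T$. For $\xi=x\otimes y$ we have $\cof e=-\frac14(x\times y)\otimes(x\times y)$. Hence
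\[
f(e)=\sigma_0(e)-A:\cof e+g(e),
\]
where $\sigma_0$ is convex, $A$ is positive semidefinite, and $g$ is zero or an extreme ray of $\mathcal C_3$.
\end{remark}

\begin{remark}[The case $\deg X=c+3$]
The degree in Theorems~\ref{th:1} and~\ref{th:2} cannot be raised. Let $q=x_0x_1+x_2x_3$, and let $X\subset\PP^3$ be the quartic
\[
q(x)|x|^2=\sum_{i<j}c_{ij}x_i^2x_j^2
\]
with general coefficients $c_{ij}>0$. The base points of this family are the coordinate points $e_0,\dots,e_3$, and $X$ is nonsingular at them. Thus $X$ is nonsingular by Bertini's theorem. The form $q$ belongs to $P(X)$ and its zeros are exactly the $e_i$, so it is a weak extremal. On $S(X)$ we have $|x_2x_3|\leq Cq$ near $e_0,e_1$, and $|x_0x_1|\leq Cq$ near $e_2,e_3$. Therefore $q\pm\varepsilon x_2x_3\in P(X)$ for small $\varepsilon$, and $q$ is not a strong extremal. Also $\ind q=2$.
\end{remark}

We do not know whether singular real points can be admitted in Theorem~\ref{th:1}. The second half of \cite[Conjecture 2.7]{HH}, which concerns the acoustic determinant, is not addressed here.

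\section{Proof of Theorems 2.1--2.3}

This section uses Theorem~\ref{th:4} and Lemma~\ref{lem:line} below, which are proved in Sections 4 and 5. For nonzero $q\in P(X)$ put
\[
V(q)=\{q'\in\R[X]_2\ :\ |q'|\leq Cq\text{ on }S(X)\text{ for some }C\}.
\]
This vector space is spanned by its nonnegative elements. The form $q$ is a strong extremal if and only if $V(q)=\R q$. It is a weak extremal if and only if $V(q)$ contains no nonzero sum of squares. At a nonsingular zero of $q$, every element of $V(q)$ vanishes together with its derivatives along $X$.

We need the following facts from complex projective geometry.

\begin{theorem}\label{th:facts}
Let $X\subset\PP^N$ be irreducible, of codimension $c$, and in no hyperplane.
\begin{itemize}
\item[(i)] One has $\dim I_2(X)\leq\binom{c+1}2$, with equality exactly when $X$ has minimal degree \cite{Zak,BSV}.
\item[(ii)] A variety of minimal degree is $\PP^N$ or a cone, with possibly empty vertex, over a nonsingular quadric, a nonsingular rational normal scroll or the Veronese surface. It is normal and linearly normal \cite{EH}.
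\item[(iii)] A variety of degree $c+2$ is arithmetically Cohen--Macaulay, or is the birational projection of a variety of minimal degree from a point outside it \cite{BS}.
\item[(iv)] If $p\in X$, if $X$ is not a cone with vertex $p$, and if $\pi\colon X\dashrightarrow X'$ is the projection from $p$, then $\deg\pi\cdot\deg X'=\deg X-\operatorname{mult}_pX$ \cite{Ful}.
\end{itemize}
\end{theorem}

By (ii), on a variety of minimal degree $S(X)$ contains all real points, so Theorem~\ref{th:BSV} applies to $P(X)$. Note also that if a real linear projection maps $X$ birationally onto $X'$, then $S(X')$ is the closure of the image of $S(X)$.

\begin{lemma}\label{lem:proj}
Let $X$ satisfy (\ref{2.1}) with $c\geq2$. Let $p$ be a nonsingular complex point of $X$, and let $\pi\colon X\dashrightarrow X'$ be the projection from $p$.
\begin{itemize}
\item[(i)] The map $\pi$ is birational, and $X'$ satisfies (\ref{2.1}) with $c-1$ in place of $c$. The differentials at $p$ of the forms in $I_2(X)$ span the conormal space of $X$.
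\item[(ii)] Let $p'\in X'$ and let $\Lambda$ be the corresponding line through $p$. If $\Lambda\not\subset X$, then the map from the blow-up of $X$ at $p$ to $X'$ is an isomorphism over a neighbourhood of $p'$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $X$ is not linear, it is not a cone with vertex $p$. Thus $\deg\pi\cdot\deg X'=c+1$, while $\deg X'\geq c\geq2$. It follows that $\deg\pi=1$ and $\deg X'=c+1$. Hence $\dim I_2(X')\leq\binom c2-1$. Now $I_2(X')$ is the kernel of the map $Q\mapsto dQ(p)$ from $I_2(X)$ to the conormal space, which has dimension $c$. By (\ref{2.1}) this map is onto and $\dim I_2(X')=\binom c2-1$. This proves (i).

By (i), the forms in $I_2(X)$ define $X$ near $p$. So if $\Lambda\not\subset X$, some $Q\in I_2(X)$ does not vanish on $\Lambda$. Take coordinates $(t,y)$ with $p=(1,0)$, and write $Q=t\ell(y)+Q_0(y)$. The blow-up of $\PP^N$ at $p$ is a $\PP^1$-bundle over $\PP^{N-1}$, in which the point $[t:s]$ over $y$ corresponds to $(t,sy)$. The blow-up of $X$ lies in $\{t\ell(y)+sQ_0(y)=0\}$. Since $\ell$ and $Q_0$ do not both vanish at $p'$, this set is a section of the bundle near $p'$. This proves (ii).
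\end{proof}

The next lemma covers the only way in which projection can produce a singular zero.

\begin{lemma}\label{lem:line}
Let $X$ be a del Pezzo variety with $c\geq2$. Let $q$ be a weak extremal vanishing on a real line $\Lambda\subset X$ whose real points are nonsingular in $X$. Assume that the projection from a real point $p\in\Lambda$ maps $\Lambda$ to a singular point of $X'$. Then $\Lambda$ contains two conjugate non-real singular points of $X$. Moreover $V(q)=\R q$ and $\ind q\leq1$.
\end{lemma}

\begin{lemma}\label{lem:main}
Let $X$ be a del Pezzo variety, and let $q$ be a weak extremal whose zeros are all nonsingular. Then $V(q)=\R q$ and $\ind q\leq1$.
\end{lemma}

\begin{proof}
We use induction on $c$. The case $c=1$ is Theorem~\ref{th:4}, so let $c\geq2$. By compactness a weak extremal has a zero $p$. Let $\pi\colon X\dashrightarrow X'$ be the projection from it.

If $G'$ represents $q'\in V(q)$, then $dG'(p)$ is conormal to $X$. By Lemma~\ref{lem:proj}(i) we may change $G'$ by an element of $I_2(X)$ so that $dG'(p)=0$. Then $G'$ is a pullback under $\pi$. Consequently
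\begin{equation}\label{3.1}
q=\pi^*q_1,\qquad V(q)=\pi^*V(q_1),
\end{equation}
where $q_1$ is a weak extremal on the del Pezzo variety $X'$. If all zeros of $q_1$ are nonsingular, the induction hypothesis completes the proof.

Otherwise let $p'$ be a singular zero of $q_1$, and let $\Lambda$ be the corresponding real line through $p$. By (\ref{3.1}), a representative of $q$ vanishes on $\Lambda$. Suppose that $\Lambda\not\subset X$, and let $\tilde p$ be the point of the blow-up that corresponds to $p'$ under Lemma~\ref{lem:proj}(ii). Since $p'$ is a limit of nonsingular real points, so is the image of $\tilde p$ in $X$. That image lies on $\Lambda$, so it is a zero of $q$ and hence nonsingular. Then $\tilde p$ and $p'$ are nonsingular as well, a contradiction.

Thus $\Lambda\subset X$. As $p\in\Lambda$, all but finitely many points of $\Lambda$ are nonsingular in $X$. Hence every real point of $\Lambda$ is represented in $S(X)$. Every such point is therefore a zero of $q$, and so is nonsingular. Lemma~\ref{lem:line} now applies.
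\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:1} and~\ref{th:2}]
Let $q$ be a weak extremal. If $X$ is a del Pezzo variety, then $q$ is a strong extremal by Lemma~\ref{lem:main}. If not, Theorem~\ref{th:facts}(iii) shows that $X$ is a birational projection of a variety $\tilde X\subset\PP^{N+1}$ of minimal degree. This $\tilde X$ is the normalization of $X$ in its complete linear system, so it is defined over $\R$. Let $\mathcal U$ be the space of real linear forms $g$ on $\tilde X$ with $g^2\leq Cq$ for some $C$. The linear forms on $X$ make up a hyperplane that meets $\mathcal U$ only in $0$. Hence $\dim\mathcal U\leq1$. By Theorem~\ref{th:BSV}, every nonnegative element of $V(q)$ is a sum of squares of elements of $\mathcal U$. Thus $V(q)=\R q$, which proves part 1 of Theorem~\ref{th:1}.

Now let $q\in P(X)$ be arbitrary. Since $S(X)$ spans $\R^{N+1}$, the positive semidefinite forms $\sigma$ with $q-\sigma\in P(X)$ make up a compact convex set. Choose $\sigma$ of maximal trace. Then $g=q-\sigma$ is zero or a weak extremal, which gives part 2. In the del Pezzo case Lemma~\ref{lem:main} also gives $\ind q\leq\ind g\leq1$.
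\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
We first show that a free ellipsoid $\{g<0\}$ is maximal if and only if $g$ is a weak extremal on $Y$. Such a $g$ is indefinite, so its real null vectors span $\R^{n+2}$. If $g-m^2\in P(Y)$ with $m\neq0$, then by Theorem~\ref{th:4} the set $\{g-m^2<0\}$ is a free ellipsoid, and it is strictly larger. Conversely, let $\{g_1<0\}$ be a strictly larger free ellipsoid. The S-lemma \cite{PT} gives $\lambda\geq0$ such that $\lambda g-g_1$ is positive semidefinite. This form is nonzero and belongs to $V(g)$, so $g$ is not a weak extremal.

If a square $m^2$ is dominated by a pullback under projection from a nonsingular real point $p$, then $m(p)=0$, so $m$ is a pullback too. Weak extremals therefore pull back to weak extremals, and part 1 follows from Theorem~\ref{th:1}.

For part 2 it suffices to carry out the step (\ref{3.1}) $c-1$ times. Each step requires a nonsingular zero. By the proof of Lemma~\ref{lem:main}, all zeros remain nonsingular after a step unless the variety being projected contains a line as in Lemma~\ref{lem:line}. A nonsingular $X$ has no such line. Thus a second step is possible, which settles $c\leq3$.

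For $X=\PP^2\times\PP^2$ we need three steps, so we must exclude such a line on $X'$. The lines of $X$ through $p$ fill two real planes, which project to real lines $L_1,L_2\subset X'$. By Lemma~\ref{lem:proj}(ii) these contain all singular points of $X'$. A line through two conjugate non-real singular points is therefore one of the $L_i$. The stabilizer of $p$ in $GL_3(\C)\times GL_3(\C)$ acts transitively on $L_i$, so its real points are then singular too. Hence it is not a line as in Lemma~\ref{lem:line}.
\end{proof}

\section{Proof of Theorem 2.4}

\begin{proof}[Proof of Theorem~\ref{th:4}]
Write $S=S(X)$. A general real line meets $X$ in three nonsingular points, at least one of which is real. Passing to limits, every two-dimensional subspace of $\R^{N+1}$ contains a nonzero vector of $S$. Hence a form in $P(X)$ has at most one negative eigenvalue.

Let $q(x)=x\cdot Gx$ be a weak extremal whose zeros are nonsingular, and let $q'(x)=x\cdot G'x$ belong to $V(q)$. We claim that for every $x\in S$ there is a unit vector $(a,b)\in\R^2$ with
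\begin{equation}\label{4.1}
|(aG+bG')x|\leq C\sqrt{q(x)},
\end{equation}
where $C$ does not depend on $x$. By homogeneity and compactness it suffices to check this near a zero of $q$, where $S$ is a smooth hypersurface. A smooth nonnegative function $\varphi$ on a manifold satisfies $|\nabla\varphi|^2\leq C\varphi$ locally. Apply this to $q$ and to $Kq+q'$ with $K$ large. It shows that the components of $Gx$ and $G'x$ tangent to $S$ are $O(\sqrt{q(x)})$. Choosing $(a,b)$ so that the normal components cancel gives (\ref{4.1}).

Suppose now that $q'$ is not a multiple of $q$, and scale it so that $|q'|\leq q$ on $S$. We will find a nonzero sum of squares in $V(q)$, which is a contradiction. Let $E=(\ker G\cap\ker G')^\perp$. From now on all forms and matrices act on $E$, and $S$ is replaced by its orthogonal projection to $E$. There are two cases.\\
\textbf{Case 1: $\det(G+sG')$ vanishes identically in $s$.}\\
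\textbf{Case 2: $\det(G+sG')$ does not vanish identically.}

\medskip\noindent
\textbf{Case 1.} On some open interval not containing $0$ the rank of $G+sG'$ is constant. Choose there a continuous family of unit vectors $k_s\in\ker(G+sG')$. Then $Gk_s=-sG'k_s$, and this vector is nonzero by the definition of $E$. For $s\neq s'$ the vectors $k_s,k_{s'}$ are orthogonal for both $G+sG'$ and $G+s'G'$. Hence $k_s\cdot Gk_{s'}=0$, and by continuity this also holds for $s=s'$. Thus $q$ vanishes on the span of the $k_s$. As $G$ has at most one negative eigenvalue, it maps this span into a line $\R m$. So $G'k_s=\phi(s)m$ with $\phi(s)\neq0$ and $m\neq0$. Pairing the vector in (\ref{4.1}) with $k_s$, we get
\[
|(b-as)\phi(s)\,m\cdot x|\leq C\sqrt{q(x)},\qquad x\in S.
\]
Using two fixed values of $s$, we conclude that $(m\cdot x)^2\in V(q)$.

\medskip\noindent
\textbf{Case 2.} For $|s|<1$ we have $V(q+sq')=V(q)$, so we may assume that $G$ is invertible. Let $\mathcal A$ be the space of matrices $\Phi$ such that $G\Phi$ is symmetric and $x\cdot G\Phi x$ belongs to $V(q)$. It contains $I$ and the non-scalar matrix $\Phi_0=G^{-1}G'$.

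The main observation is that $\mathcal A$ is closed under squaring. For $\Phi\in\mathcal A$, the estimate (\ref{4.1}) gives $|(a+b\Phi)x|\leq C\sqrt{q(x)}$. Fix a small $\delta>0$. If $|b|\geq\delta$, put $\mu=-a/b$. If $|b|<\delta$, then $|x|\leq C\sqrt{q(x)}$, and we put $\mu=0$. In either case
\begin{equation}\label{4.2}
\Phi x=\mu x+r,\qquad|\mu|\leq C,\qquad|r|\leq C\sqrt{q(x)}.
\end{equation}
Therefore
\[
x\cdot G\Phi^2x=r\cdot Gr+2\mu\,x\cdot G\Phi x-\mu^2\,x\cdot Gx=O(q(x))\quad\text{on }S,
\]
that is, $\Phi^2\in\mathcal A$. By polarization $\mathcal A$ contains every real polynomial in $\Phi_0$. Let $\chi$ be the minimal polynomial of $\Phi_0$.\\
\textbf{Case 2a: $\chi$ is a product of two coprime nonconstant real factors.} The two corresponding projections lie in $\mathcal A$, and their ranges are $G$-orthogonal complements. Hence $G$ is positive definite on the range of one of them, say $\Pi$. Then $x\cdot G\Pi x$ is a nonzero sum of squares in $V(q)$.\\
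\textbf{Case 2b: $\chi(\lambda)=(\lambda-\lambda_0)^{j+1}$.} Here $j\geq1$. The matrix $\Psi=(\Phi_0-\lambda_0)^j\in\mathcal A$ is nonzero, and $\Psi^2=0$. Thus $q$ vanishes on the range of $\Psi$, which must be a line. So $G\Psi$ has rank one, and $x\cdot G\Psi x$ is a nonzero square up to sign.\\
\textbf{Case 2c: $\chi$ has no real root.} Then (\ref{4.2}) gives $|x|\leq C\sqrt{q(x)}$ on $S$, so $|x|^2\in V(q)$.
\end{proof}

\section{Proof of Lemma 3.3}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Since $X$ contains a line, $n\geq2$. Let $W$ be the space of real linear forms vanishing on $\Lambda$, and let $X''\subset\PP^{N-2}$ be the projection of $X$ from $\Lambda$. It is also the projection of $X'$ from the singular point $p'$. We write $W^2$ for the span of the products of two elements of $W$, and a subscript $\C$ for complexification. Take coordinates $(t,w)$ with $\Lambda=\{w=0\}$. Every quadratic form vanishing on $\Lambda$ can be written as
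\[
Q=B_Q(t,w)+Q^0(w),
\]
with $B_Q$ bilinear. We regard $B_Q$ as a section of $W_\C\otimes\OO(1)$ on $\Lambda\cong\PP^1$.

Let $J=\{B_Q:Q\in I_2(X)\}$. Let $\mathcal G$ be the subsheaf generated by $J$, and let $\mathcal N\supset\mathcal G$ be its saturation. By Lemma~\ref{lem:proj}(i), $\mathcal N$ is a subbundle of rank $c$ whose fibre at a nonsingular point of $X$ is the conormal space. By the same lemma and the Jacobian criterion, $\mathcal N/\mathcal G$ is supported exactly at the singular points of $X$ on $\Lambda$. These come in conjugate pairs, so the length $\lambda$ of $\mathcal N/\mathcal G$ is even. Write $\deg\mathcal N=c-e$, where $e\geq0$. The annihilator $\mathcal T\subset W_\C^*\otimes\OO$ of $\mathcal N$ has rank $n-1$ and degree $-e$. Since $\mathcal G$ is globally generated,
\begin{equation}\label{5.1}
0\leq\deg\mathcal G=c-e-\lambda,\qquad\dim J\leq h^0(\mathcal G)=2c-e-\lambda.
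\end{equation}
If $G'$ represents an element of $V(q)$, then $B_{G'}$ is conormal at all real points of $\Lambda$. Hence
\begin{equation}\label{5.2}
B_{G'}\in H^0(\mathcal N).
\end{equation}

\medskip\noindent
\textbf{Step 1: $X''$ has dimension $n$ and minimal degree.} Suppose that $\dim X''=n-1$. Then $X'$ is a cone over $X''$, so $\deg X''=c+1$. Over a general $w\in X''$ the equations $B_Q(t,w)=-Q^0(w)$, $Q\in I_2(X)$, have infinitely many solutions $t$. Thus there is a point $x\in\Lambda(\C)$ with $B(x,w)=0$ for all $B\in J$.

For each of the finitely many singular points $x$, these conditions define a proper linear subspace. Indeed, otherwise all $B\in J$ would vanish at $x$ and $\bar x$, giving $J=0$. For the other points $x$ they say that $w\in\mathcal T_x$. Since $X''$ lies in no hyperplane, it must equal the image of the $(n-1)$-dimensional projective bundle $\PP(\mathcal T)$. This image has degree at most $e\leq c$, a contradiction.

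Hence $\dim X''=n$, and $X''$ has codimension $c-2$. Since $p'$ has multiplicity at least two, Theorem~\ref{th:facts}(iv) shows that the projection is birational and $\deg X''=c-1$. The kernel of $Q\mapsto B_Q$ on $I_2(X)$ is $I_2(X'')$, so
\begin{equation}\label{5.3}
\dim J=\binom{c+1}2-1-\binom{c-1}2=2c-2.
\end{equation}
In particular $e+\lambda\leq2$ by (\ref{5.1}).

\medskip\noindent
\textbf{Step 2: $\lambda=2$ and $e=0$.} Suppose that $\lambda=0$. Then $X$ is nonsingular along $\Lambda$, and the normal bundle of $\Lambda$ in $X$ is $\mathcal T(1)$. On the blow-up of $X$ along $\Lambda$, with hyperplane class $H$ and exceptional divisor $F$, we compute
\[
c-1=(H-F)^n=\deg X-n+\deg\mathcal T(1)=c+1-e.
\]
Thus $e=2$, and $J_\C=H^0(\mathcal N)$ by (\ref{5.1}) and (\ref{5.3}). By (\ref{5.2}), $q$ is then the pullback of a form in $P(X'')$. By Theorem~\ref{th:BSV} it is a sum of squares, a contradiction.

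Therefore $\lambda=2$, $e=0$, and $\Lambda$ contains two conjugate singular points $s,\bar s$. This is the first assertion of the lemma.

\medskip\noindent
\textbf{Step 3: The shape of $X''$.} As $e=0$, we have $\mathcal N=U_\C\otimes\OO(1)$ for a subspace $U\subset W$ of dimension $c$. The sheaf $\mathcal G$ consists of the sections whose values at $s$ and $\bar s$ lie in conjugate hyperplanes $U_1$ and $\bar U_1$ of $U_\C$. Let $\tau\neq0$ be a complex linear form in $t$ vanishing at $\bar s$. By (\ref{5.1}) and (\ref{5.3}),
\[
J_\C=H^0(\mathcal G)=\tau U_1\oplus\bar\tau\bar U_1.
\]
Here $U_1\neq\bar U_1$, because $\mathcal G$ has rank $c$. It follows that on $X$
\begin{equation}\label{5.4}
\tau m\in W_\C^2\quad\text{for all }m\in U_1.
\end{equation}
Fix $m_0\in U_\C\setminus U_1$. By (\ref{5.2}), every $q'\in V(q)$ has the form
\begin{equation}\label{5.5}
q'=2\re(\alpha'\tau m_0)+Q',\qquad\alpha'\in\C,\quad Q'\in W^2.
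\end{equation}
We write $\alpha$ for the coefficient belonging to $q$ itself.

By (\ref{5.4}), $\tau$ is a rational section of $\OO_{X''}(1)$ that is regular outside the linear space $D=\{U_1=0\}\cong\PP^{n-1}$. If $D\not\subset X''$, normality and linear normality of $X''$ would give $\tau\in W_\C$ on $X$, and $X$ would lie in a hyperplane. So $X''$ contains the two distinct linear divisors $D$ and $\bar D$. They meet in $\{U=0\}\cong\PP^{n-2}$.

If $c=2$, then $X''=\PP^n$. If $c\geq3$, then $X''$ is a cone over a nonsingular variety $Z$ from Theorem~\ref{th:facts}(ii). Both $D$ and $\bar D$ contain the vertex, as $X''$ is not linear. When $\dim Z\geq2$ they give two distinct conjugate linear divisors of $Z$ that meet. The Veronese surface and the quadrics of dimension at least three have no linear divisors. On a scroll other than the quadric surface, the linear divisors are the pairwise disjoint rulings and at most one line of negative self-intersection, which is fixed by conjugation. This leaves two cases.\\
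\textbf{Case 1: $X''$ is a cone with vertex $\{U=0\}$ over a rational normal curve of degree $k=c-1\geq1$.} This includes $X''=\PP^n$.\\
\textbf{Case 2: $c=3$ and $X''$ is a quadric of rank four.}

\medskip\noindent
\textbf{Case 1.} The curve has real points. We may therefore identify $U$ with the real forms of degree $k$ in a variable $\zeta\in\C\cong\R^2$, in such a way that $U_1$ consists of the forms divisible by $\zeta$. Let $y_1,\dots,y_{n-1}$ span a complement of $U$ in $W$. Up to sign, general points of $S(X)$ are parametrized by $(\zeta,y)\in\C\times\R^{n-1}$. Take $m_0=\bar\zeta^k$, and put $Q_1=\tau\zeta\bar\zeta^{k-1}\in W_\C^2$. Then (\ref{5.5}) becomes
\begin{equation}\label{5.6}
|\zeta|^2q'=2\re(\alpha'\bar\zeta^2Q_1)+|\zeta|^2Q'.
\end{equation}
The right-hand side belongs to $\widehat W^2$, where $\widehat W=(\re\zeta)W+(\im\zeta)W$. This is the space of linear forms on a rational normal scroll of type $(1,\dots,1,k+1)$.

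Let $g_1,\dots,g_r$ be a basis of the space $\mathcal U$ of those $g\in\widehat W$ with $g^2\leq C|\zeta|^2q$ for some $C$. Apply Theorem~\ref{th:BSV} on the scroll to the nonnegative elements of $V(q)$. By linearity, every $q'\in V(q)$ then satisfies
\[
|\zeta|^2q'=\sum_{i,j}\Gamma'_{ij}g_ig_j
\]
for some real symmetric matrix $\Gamma'$.

Treat $\zeta$ and $\bar\zeta$ as independent variables, and let $\rho$ be the substitution $\zeta=0$, $\bar\zeta=1$. It maps $\widehat W_\C$ to affine functions of $y$, with kernel $\zeta W_\C$. If $\zeta m\in\mathcal U_\C$ with $m\in W_\C$, then $|m|^2\leq Cq$. This forces $m=0$, since $q$ is a weak extremal. Thus the affine functions $\rho(g_i)$ are linearly independent over $\C$, and so are their pairwise products. But (\ref{5.6}) gives
\[
\sum_{i,j}\Gamma'_{ij}\rho(g_i)\rho(g_j)=\alpha'\rho(Q_1).
\]
Hence all the matrices $\Gamma'$ are proportional, and $V(q)=\R q$.

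To bound $\ind q$, put $\ell=\zeta^k+\bar\zeta^k\in U$. By (\ref{5.4}) and (\ref{5.5}),
\begin{equation}\label{5.7}
q=2\re(\alpha\tau)\,\ell+\tilde Q(w).
\end{equation}
It suffices to make $\tilde Q$ positive semidefinite on $\{\ell=0\}$ by adding an element of $I_2(X'')$. The form $\ell$ vanishes at $k$ distinct real points of the curve, and these are linearly independent. So $\{\ell=0\}$ has coordinates $(y,z_1,\dots,z_k)$ in which it meets $X''$ in the $k$ subspaces $\{z_i=0,\ i\neq j\}$. The restriction of $I_2(X'')$ to this hyperplane is injective. By dimension, its image is the span of the $z_iz_j$ with $i<j$.

Since $\tau$ is continuous for $\zeta\neq0$, the form $\tilde Q$ is nonnegative on each of these subspaces. On the $j$th one it therefore equals $A(y+z_j\beta_j)+d_jz_j^2$, where $A=\tilde Q|_{z=0}\geq0$, $\beta_j\in\R^{n-1}$ and $d_j\geq0$. Modulo the $z_iz_j$ we obtain on $\{\ell=0\}$
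\[
\tilde Q\equiv A\Big(y+\sum_jz_j\beta_j\Big)+\sum_jd_jz_j^2\geq0,
\]
as required.

\medskip\noindent
\textbf{Case 2.} Let the real form $u$ span $U_1\cap\bar U_1$, and let $u,\zeta$ be a basis of $U_1$. Since $X''$ contains $D$ and $\bar D$, its equation is $|\zeta|^2=uv$ for some $v\in W$. In the chart $u=1$, the space $W$ has a basis
\[
1,\ \re\zeta,\ \im\zeta,\ |\zeta|^2,\ y_1,\dots,y_{n-2}.
\]
By (\ref{5.4}), $\tau u$ and $\tau\zeta$ are quadratic forms on $X''$. The identity $\zeta(\tau u)=u(\tau\zeta)$ shows that $\tau u$ vanishes on $\bar D=\{u=\bar\zeta=0\}$. Hence $\tau u=a\bar\zeta+bu$ with $a,b\in W_\C$. Taking $m_0=\bar\zeta$ in (\ref{5.5}), we find in the chart
\[
q'\in2\re(\alpha'a\bar\zeta^2)+W^2.
\]
Thus $q'$ is a polynomial in $\zeta,\bar\zeta,y$ that does not contain the monomial $\zeta^4$. It belongs to $\widehat W^2$, where now $\widehat W=W\oplus\R\re\zeta^2\oplus\R\im\zeta^2$. This is the space of linear forms on a cone over the Veronese surface.

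Let $\mathcal U$ be the space of those $g\in\widehat W$ with $g^2\leq Cq$ for some $C$. Let $\beta(g)\in\C\cong\R^2$ be the coefficient of $\zeta^2$ in $g$. Since $q$ is a weak extremal, $\mathcal U\cap W=0$, so $\beta$ is injective on $\mathcal U$. By Theorem~\ref{th:BSV}, a nonnegative $q'\in V(q)$ equals $\sum_jg_j^2$ with $g_j\in\mathcal U$. It is therefore a fixed linear function of the real symmetric $2\times2$ matrix $\sum_j\beta(g_j)\otimes\beta(g_j)$. The absence of $\zeta^4$ means that $\sum_j\beta(g_j)^2=0$, that is, this matrix is a multiple of the identity. Hence $V(q)=\R q$.

Finally, (\ref{5.7}) holds with $\ell=\zeta+\bar\zeta$. On $\{\ell=0\}$ the form $\tilde Q$ is nonnegative on the quadric $(\im\zeta)^2=uv$. By Theorem~\ref{th:BSV} it becomes positive semidefinite on $\{\ell=0\}$ after adding a multiple of $|\zeta|^2-uv$. Thus $\ind q\leq1$, and the lemma is proved.
\end{proof}

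\end{document}
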